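\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\bG}{\mathbf G}\newcommand{\bL}{\mathbf L}\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}\newcommand{\bM}{\mathbf M}\newcommand{\bK}{\mathbf K}
\newcommand{\bZ}{\mathbf Z}\newcommand{\cE}{\mathcal E}\newcommand{\cO}{\mathcal O}
\newcommand{\Irr}{\mathrm{Irr}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[The second Zassenhaus conjecture for simple groups]{The second Zassenhaus conjecture for simple groups of Lie type over large fields}
\author{Claude}
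\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite simple group of Lie type over $\FF_q$. When $q$ exceeds a bound depending only on the rank, we show that every normalized automorphism of $\ZZ S$ is an automorphism of $S$ followed by conjugation by a unit of $\QQ S$. The second Zassenhaus conjecture therefore holds for all but finitely many simple groups of Lie type of any given rank.
\end{abstract}

\maketitle

\section{Introduction}

If $H$ is a finite group, a \emph{group basis} of $\ZZ H$ is a group of units of augmentation one which is also a $\ZZ$-basis. The second Zassenhaus conjecture (ZC2) asserts that every group basis is conjugate to $H$ in $\QQ H$. Roggenkamp and Scott showed that this fails for some solvable groups, but the problem is open for simple groups; see the surveys \cite{Ki02, MaRi19}. A simple group is determined by its integral group ring \cite{KLST90}, so here the question is one about the \emph{normalized}, that is augmentation preserving, automorphisms of the ring. It has been answered for the minimal simple groups and for 18 sporadic groups \cite{Bl95, BHK95, BlKi00}. The closest earlier result is that of Bleher \cite{Bl99}, who proved (ZC2) for the simple groups of Lie rank one and two, other than those of types ${}^2A_3$ and ${}^2A_4$.

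Here we treat every Lie type and every rank, in all characteristics, provided that the field is large. We prove the following.

\begin{thm}[Theorem \ref{Main}]
For every $n$ there is a constant $q_0(n)$ with the following property. Let $S$ be a finite simple group of Lie type of rank at most $n$ over $\FF_q$, with $q\ge q_0(n)$. Then every normalized automorphism of $\ZZ S$ is an automorphism of $S$ followed by conjugation by a unit of $\QQ S$.
\end{thm}

We deduce (ZC2) for these groups in Corollary \ref{CorZC}, and for all but finitely many simple groups of exceptional type in Corollary \ref{CorExc}.

Most of the work concerns the groups which have outer diagonal automorphisms, as unitary, symplectic and orthogonal groups, $E_6$ and $E_7$ typically do. A normalized automorphism of $\ZZ S$ induces an automorphism of the character table, but for these groups the table has too many symmetries. Already for $\mathrm{PSL}_3(q)$ with $q\equiv1 \pmod 3$, the three regular unipotent classes can be permuted arbitrarily while all other classes stay fixed. We must show that a single diagonal automorphism accounts for the action on all characters at once. For this we use two invariants of the ring itself: homomorphisms between integral Gelfand--Graev modules, and Brauer trees.

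Section \ref{Prelims} fixes notation and collects the known results that we need. In Section \ref{Orbits} we show that, after composing with a group automorphism, each character is fixed up to a diagonal automorphism. The use of Brauer characters in the defining characteristic and of Brauer trees for this purpose goes back to \cite{Bl95, BHK95, Bl99}. That regular semisimple values determine Deligne--Lusztig multiplicities for large $q$ is an idea found in \cite{Lu20, ChOi23}. In Section \ref{Regular} we treat the regular unipotent classes, by means of a theorem of Li and Shotton \cite{LiSh23}. In Section \ref{Split} we pass from these classes to other characters by Lusztig induction. Malle \cite{Ma17} similarly combined Lusztig induction with Brauer trees to relate the action of group automorphisms on cuspidal and on semisimple characters. The proof is completed in Section \ref{MainResults}.

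\section{Preliminaries on Reductive Groups and Group Rings}\label{Prelims}

Let $\bG$ be a simple algebraic group of adjoint type over $\overline{\FF}_p$, with Weyl group $W$ and with a Frobenius morphism $F$ for an $\FF_q$-structure. Let $G=\bG^F$, let $\tilde\bG$ be the simply connected cover of $\bG$, and let $S$ be the image of $\tilde\bG^F$ in $G$. In view of \cite{Bl99}, which includes the Suzuki and Ree groups, we assume that $\bG$ has rank at least three and that $G$ is not ${}^3D_4(q)$. The dual group $\bG^*$ is simply connected. We write $F$ also for its Frobenius morphism, and $G^*=\bG^{*F}$.

\subsection{Large fields}

We fix the root system and assume throughout that $q$ is sufficiently large. A quantity is \emph{bounded} if it is bounded in terms of the root system, and \emph{large} if it tends to infinity with $q$, uniformly in all other data. \emph{Almost all} refers to a proportion tending uniformly to one.

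The subtori we use, such as connected centers of Levi subgroups, have cocharacter lattices in a finite list. A nontrivial bounded algebraic character of such a torus takes a large number of values on its rational points. Hence it avoids any set of bounded size on almost all points of any coset of a subgroup of bounded index. By Siegel's theorem \cite{Si21}, for bounded $d\ge3$ the cyclotomic value $\Phi_d(q)$ has a large prime divisor.

\begin{lemma}\label{Sums}
Let $f=\sum_{i=1}^N c_i\theta_i$, where the $\theta_i$ are distinct characters of a finite abelian group.
\begin{enumerate}
\item[(a)] If $f\ne0$, then the support of $f$ has density at least $1/N$.
\item[(b)] If $c_1\neq 0$ and $\theta_i\theta_1^{-1}$ has order at least $t$ for all $i\ge2$, then the density of the zero set of $f$ is at most a number $\delta_N(t)$ which tends to $0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
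If the support has density $\delta$, then $\|f\|_\infty\le\sqrt N\|f\|_2\le\sqrt{N\delta}\,\|f\|_\infty$, which gives (a). For (b), assume $\theta_1=1$ and let $Y$ be the zero set. The function $f(ax)-\theta_N(a)f(x)$ has at most $N-1$ terms and vanishes on $Y\cap a^{-1}Y$. Its constant term is nonzero for all but a proportion $1/t$ of the elements $a$. Averaging over $a$ shows that we may take $\delta_1=0$ and $\delta_N^2=\delta_{N-1}+1/t$.
\end{proof}

\subsection{Jordan decomposition}

Our general references are \cite{DiMi91, GeMa20}. Let $Z=Z(\bG^*)^F$, so that duality gives an isomorphism $\eta\mapsto\hat\eta$ from $Z$ onto $\Irr(G/S)$. If $\bL$ is an $F$-stable Levi subgroup, put $L=\bL^F$ and $L_0=L\cap S$. Then $L/L_0=G/S$. Restriction from $L$ to $L_0$ is multiplicity free \cite{Lu88}, and it commutes with Lusztig induction $R_\bL$, which for $S$ is defined through $\tilde\bG$. For $\chi\in\Irr(L)$ let
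\[ A(\chi)=\{\eta\in Z \mid \chi\hat\eta=\chi\}. \]
The group $G/S$ permutes the constituents of $\chi|_{L_0}$ transitively, with stabilizer $\bigcap_{\eta\in A(\chi)}\ker\hat\eta$. Each constituent induces to the sum $\chi^+$ of the distinct characters $\chi\hat\eta$.

Let $s\in G^*$ be semisimple. Its centralizer $\bC=C_{\bG^*}(s)$ is connected. Let $A_s$ be the group of $\eta\in Z$ for which $s\eta$ is conjugate to $s$. It acts on the unipotent characters of $\bC^F$ through the conjugating elements, and we write $\lambda^+$ for the sum over the orbit of $\lambda$. We use the following facts.

\begin{enumerate}
\item[(J1)] There is a bijection $\lambda\mapsto\chi_{s,\lambda}$ from the unipotent characters of $\bC^F$ onto the Lusztig series $\cE(G,s)$. It preserves multiplicities in Deligne--Lusztig characters up to a common sign, it multiplies degrees by $|G^*:\bC^F|_{p'}$, and $\chi_{s,\lambda}\hat\eta=\chi_{s,\lambda^\eta}$ for $\eta\in A_s$. The same holds for Levi subgroups. See \cite[Theorem 7.1]{DiMi90} and \cite[Lemma 3.1]{SrVi15}.
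\item[(J2)] A unipotent character of a simple group is determined by its multiplicities in Deligne--Lusztig characters, except in exceptional types when its label in \cite[\S13.9]{Ca85} involves a nonreal root of unity or is one of $\phi_{512,*}$, $\phi_{4096,*}$ \cite[\S6]{DiMi90}. We call these exceptions \emph{ambiguous}.
\item[(J3)] If $\bG$ is not of type $E_8$, then Jordan decomposition can be chosen to commute with Lusztig induction up to sign \cite[\S4.7]{GeMa20}. We apply this only to characters which are not ambiguous, or to induction from tori, so the choice does not matter.
\item[(J4)] The simple roots of $\bC$ may be taken to form a proper subset of the extended Dynkin diagram, on which $A_s$ acts by the usual symmetries of that diagram \cite{Bo05}. So at most two simple factors of $\bC$ are not of type $A$, and if there are two then both are classical.
\end{enumerate}

If $\bT$ is a maximal torus which is the centralizer of a Sylow $\Phi_d$-torus, then the multiplicity of a unipotent character in $R_\bT(1)$ is, up to sign, its degree polynomial evaluated at a primitive $d$th root of unity \cite{BMM93}.

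\subsection{Automorphisms of the group ring}

Fix a normalized automorphism $\alpha$ of $\ZZ S$. By the class sum correspondence \cite[Chapter IV]{RoTa92}, $\alpha$ permutes the class sums. The resulting permutation $\tau$ of the classes preserves element orders and commutes with the power maps. Twisting modules by $\alpha$ permutes the irreducible ordinary and Brauer characters, and $\chi^\alpha(x)=\chi(\tau x)$. We are free to compose $\alpha$ with automorphisms of $S$.

The next lemma is an instance of the method of \cite{BHK95}.

\begin{lemma}\label{Tree}
Let $\ell\ne p$ be a large prime and $s$ an $\ell'$-element. Suppose that $\chi,\chi'\in\cE(G,s)$ lie in one $\ell$-block with nontrivial cyclic defect groups. For every constituent $\chi_0$ of $\chi|_S$ there is a constituent $\chi_0'$ of $\chi'|_S$ such that, for $h\in G$, the equality $(\chi_0')^\alpha=(\chi_0')^h$ implies $\chi_0^\alpha=\chi_0^h$.
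\end{lemma}
\begin{proof}
Choose $\chi_0'$ in the block $b$ of $\chi_0$. This block has cyclic defect groups and inertial index at most $|W|$. The Galois automorphisms fixing all $\ell'$-roots of unity fix its nonexceptional characters, while each exceptional character has at least $(\ell-1)/|W|$ conjugates under them. These automorphisms stabilize $\cE(G,s)$ by \cite[Lemma 3.2]{SrVi20}, and this set has bounded size. Thus $\chi_0$ and $\chi_0'$ are nonexceptional.

Composing $\alpha$ with conjugation by $h^{-1}$, we may assume that it fixes $\chi_0'$. Then $\alpha$ acts on the Brauer tree of $b$. It fixes the exceptional vertex, since it commutes with Galois automorphisms. It preserves the cyclic orderings at the vertices, since these are determined by the extensions between simple modules. An automorphism of a tree which preserves the cyclic orderings and fixes two vertices is trivial.
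\end{proof}

\section{Characters up to Diagonal Automorphisms}\label{Orbits}

\subsection{Semisimple classes}

Let $X\subset\tilde X$ be the root and weight lattices. Call $x\in S$ \emph{generic} if it lifts to an element $\tilde x$ of an $F$-stable maximal torus of $\tilde\bG$ with $\nu(\tilde x)\ne1$ for all nonzero $\nu$ in a fixed, sufficiently big, finite subset of $\tilde X$. For each $F$-stable maximal torus $\bT$ of $\bG$, almost all elements $x\in\bT\cap S$ are generic. For these $C_\bG(x)=\bT$, so the $\bG$-class of $x$ meets $S$ in a single $S$-class.

\begin{proposition}\label{Generic}
After composing $\alpha$ with an automorphism of $S$, the permutation $\tau$ fixes the class of every generic element.
\end{proposition}
\begin{proof}
Let $\beta$ be the highest short root, and let $M=L(\beta)$ be the simple $\bG$-module with this highest weight. Its nonzero weights are the short roots. If $d$ is the least dimension of a nontrivial simple $\tilde\bG$-module, then $\dim M\le\dim\bG<d^2$. By Steinberg's tensor product theorem, $M^\alpha$ is therefore a Frobenius twist of a restricted module. Composing with a field automorphism, we have $M^\alpha=L(\mu)$ with $\mu$ restricted. The weight $\mu$ is bounded, as its coordinates are less than $\dim M$.

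Let $\nu\in X$ be dominant and bounded. Then $L(\nu)$ is a composition factor of a bounded tensor power of $M$. Indeed, the weights of $M$ generate $X$, so every simple $\bG$-module is a module for the image of $\bG$ in $\mathrm{GL}(M)$, for which $M$ is faithful and self-dual. The bound is uniform in $p$, because for large $p$ the characters involved are those of characteristic zero. Since $\alpha$ respects products of Brauer characters, $L(\nu)^\alpha=L(\nu')$ for a bounded weight $\nu'$.

Let $x\in\bT$ be generic, and let $y\in\bT$ be $\bG$-conjugate to $\tau x$. Since $\tau$ commutes with powers, $y$ has the same eigenvalues on $M$ as $x$ has on $L(\mu)$. So for each short root $a$ there is a unique weight $\pi(a)$ of $L(\mu)$ with $a(y)=\pi(a)(\tilde x)$. The linear relations among the short roots are generated by bounded ones, and $\pi$ respects those since $x$ is generic. Hence $\pi$ extends to a homomorphism $X\to\tilde X$ with $\nu(y)=\pi(\nu)(\tilde x)$. It is bounded, and it is injective because the weights of $L(\mu)$ span. Using genericity again, we obtain $\pi(\ch L(\nu))=\ch L(\nu')$ for bounded $\nu$. By unitriangularity, $\pi(W\nu)$ is then a $W$-stable set which does not depend on $x$.

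Fix $\nu_0\in X$ with trivial stabilizer in the finite group of linear maps preserving $W\beta$. A linear map preserving both $W\beta$ and $W\nu_0$ lies in $W$. It follows that $\pi$ normalizes $W$, and that the coset $\pi W$ is independent of $x$. Replacing $y$ by a $W$-conjugate, we have $\pi=c\gamma$, where $c>0$ and $\gamma$ is an isometry inducing a symmetry of the Coxeter graph.

Now $\mu=\pi(\beta)$ is a multiple of a dominant root $\beta'$, and an integer multiple $c'\beta'$ since the rank is at least three. Choose a simple root $a$ with $\langle\beta',a^\vee\rangle=1$. As $\mu$ is restricted, $\mu-a$ is a nonzero weight of $L(\mu)$. All such weights have the same length, which forces $c'=1$. If $\beta'\neq\beta$, then $\bG$ has type $F_4$ and the short roots are not weights of $L(\beta')$, so $p=2$. In that case we compose $\alpha$ with an exceptional graph automorphism to arrange $\mu=\beta$. Thus $c=1$, and $\gamma$ is a symmetry of the Dynkin diagram.

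The classes of $x$ and $y$ are both $F$-stable, so the commutator of $\gamma$ with the symmetry induced by $F$ fixes the class of $x$. As $x$ is generic, this commutator is trivial. Hence $\gamma$ comes from a graph automorphism of $S$, and after composing with it $y$ is conjugate to $x$.
\end{proof}

\subsection{Lusztig series}

We now assume that $\alpha$ is as in Proposition \ref{Generic}.

\begin{proposition}\label{Orbit}
The automorphism $\alpha$ stabilizes every $G$-orbit on $\Irr(S)$. Hence $\tau$ stabilizes every $G$-class contained in $S$.
\end{proposition}
\begin{proof}
Let $\chi_0$ be a constituent of $\chi|_S$, where $\chi=\chi_{s,\lambda}$, and let $\chi'\in\Irr(G)$ lie over $\chi_0^\alpha$. The characters $\chi^+$ and $\chi'^+$ vanish off $S$, and they agree on generic elements. On regular elements of $\bT^F$ their difference equals its Lusztig restriction to $\bT$, which has a bounded number of constituents. By Lemma \ref{Sums}(a) this restriction is zero, for every $\bT$. So we may assume that $\chi'=\chi_{s,\lambda'}$, and then $\lambda^+$ and $\lambda'^+$ have the same uniform projection. Write $\mathrm u$ for this projection.

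Suppose first that no component of $\lambda$ is ambiguous. Distinct families have orthogonal projections, and $\mathrm u$ preserves degrees. We may therefore take $\lambda'$ in the family of $\lambda$, and sum only over the stabilizer of this family in $A_s$. Families in type $A$ have one element, and a diagram automorphism of a simple group moves only unipotent characters which are alone in their family \cite{Lu88}. By (J4), the stabilizer can thus move $\lambda$ or $\lambda'$ only by interchanging two classical factors.

If at most one factor is not of type $A$, we get $\mathrm u(\lambda)=\mathrm u(\lambda')$. If there are two, let $\lambda_1,\lambda_2$ and $\lambda_1',\lambda_2'$ be the components on them. The products $\mathrm u(\lambda_1)\mathrm u(\lambda_2)$ and $\mathrm u(\lambda_1')\mathrm u(\lambda_2')$ are proportional, in the symmetric square if the factors are interchanged and in the tensor product otherwise. By unique factorization, after moving $\lambda'$ in its orbit, $\mathrm u(\lambda_i)$ is proportional to $\mathrm u(\lambda_i')$. In a family of classical type all Fourier coefficients have the same absolute value, so these projections have equal norms. They also have positive degrees, so they are equal. In both cases $\lambda'=\lambda$ by (J2).

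Now suppose that $\lambda=\lambda_1\otimes\lambda_2$, with $\lambda_1$ an ambiguous character of a simple factor $\bC_1$. The tables in \cite[\S13.9]{Ca85} show that the degree of $\lambda_1$ is not divisible by $\Phi_d$ for some $d$ in the following list.
\[
\begin{array}{c|ccccc}
\bC_1 & F_4 & E_6 & {}^2E_6 & E_7 & E_8\\ \hline
d & 12 & 9 & 18 & 9,\,18 & 15,\,20,\,24,\,30
\end{array}
\]
Here $\Phi_d$ divides the order polynomials of $\bC_1$ and $\bG$ exactly once. The centralizer of a $\Phi_d$-torus in $\bC_1$ is a maximal torus, and $\lambda_1$ has multiplicity $\pm1$ in the corresponding Deligne--Lusztig character \cite{BMM93}. Its centralizer $\bL$ in $\bG$ has only factors of type $A$, so all class functions on $L$ are uniform. Hence $\chi$ and $\chi_1=\chi_{s,1\otimes\lambda_2}$ have the same Lusztig restriction to $\bL$ up to sign.

Let $\ell$ be a large prime dividing $\Phi_d(q)$. Then $s$ is an $\ell'$-element, the Sylow $\ell$-subgroups of $G$ are cyclic, and each nontrivial $\ell$-element has centralizer conjugate to $\bL$. So $\chi=\pm\chi_1$ on all $\ell$-singular elements, with a fixed sign. Both characters have positive defect, so by block orthogonality they lie in the same block. The claim holds for $\chi_1$ by the first case, and it follows for $\chi$ by Lemma \ref{Tree}.
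\end{proof}

\section{Regular Unipotent Classes}\label{Regular}

In this section and the next, $z\in Z$ denotes a nontrivial element whose order $m$ is a power of a prime $r$. Call $\chi\in\Irr(L)$ \emph{$z$-stable} if $z\in A(\chi)$. For such a character choose a constituent $\chi_0$ of $\chi|_{L_0}$, and put
\[ f_\chi=\sum_h\hat z(h)\,\chi_0^h, \]
where $h$ runs over $L$ modulo the stabilizer of $\chi_0$. Let $\mathfrak r$ be a prime above $r$ in the ring of algebraic integers. The coefficients of $f_\chi$ are congruent to $1$ modulo $\mathfrak r$.

Fix a regular unipotent element $u\in S$. Its centralizer in $G$ is a $p$-group, so $G/S$ acts simply transitively on the $S$-classes in $u^G$. Every Deligne--Lusztig character has value $1$ at $u$ \cite[Theorem 9.16]{DeLu76}. Reducing modulo $\mathfrak r$, we get
\begin{equation}\label{Nonzero}
f_\chi(u)\ne0\quad\text{if }\chi=\pm R_\bT(\theta)\text{ is irreducible and $z$-stable.}
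\end{equation}

\begin{proposition}\label{RegUni}
After composing $\alpha$ with conjugation by an element of $G$, the permutation $\tau$ fixes every $S$-class in $u^G$.
\end{proposition}
\begin{proof}
This is clear if $|Z|\le2$. Otherwise we find, for each $z$, a character $\chi$ as in \eqref{Nonzero} such that $f_\chi$ is an eigenvector for $\alpha$. If $\tau x$ is the class of $x^{h(x)}$, it follows that $\hat z(h(x))$ is constant on $u^G$. Since the elements $z$ generate $Z$, this proves the claim.

\smallskip\noindent\emph{Step 1: the character $\chi$.} As $|Z|>2$, the type is $A_{n-1}$, $D_n$ or $E_6$. There is a maximal torus $\bT^*$ of $\bG^*$ on which $F$ acts as $t\mapsto t^{\eps q}$, with $\eps=\pm1$, and $m$ divides $q-\eps$. There is also a Levi subgroup $\bK\supset\bT^*$ with $[\bK,\bK]=\prod_i\SL_{m_i}$ and $[\bK,\bK]\cap Z(\bG^*)=\langle z\rangle$, such that $z=\prod z_i$ with $z_i$ generating the center of the $i$th factor. The group $[\bK,\bK]$ is $\SL_m^{n/m}$ in type $A_{n-1}$, and $\SL_3^2$ in type $E_6$. In type $D_n$ it is $\SL_2^2$ if $z$ lies in the kernel of $\mathrm{Spin}_{2n}\to\mathrm{SO}_{2n}$. Otherwise it is $\SL_2^{n/2}$ or $\SL_4\times\SL_2^{(n-3)/2}$, according to the parity of $n$.

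Let $s_i=\mathrm{diag}(a_i,a_iz_i,\dots,a_iz_i^{m_i-1})$, with $a_i^{m_i}=(-1)^{m_i-1}$, and let $w_i$ be the cyclic permutation with $w_i(s_i)=s_iz_i$. Put $s_0=\prod s_i$ and $w=\prod w_i$, so that $w(s_0)=s_0z$. We have $s_0^m=1$ for odd $m$, and $s_0^m=z^{m/2}$ for even $m$. Define $v\in W$ as follows.
\begin{enumerate}
\item[(a)] If $s_0^{\eps q}=s_0$, and either $m=2$ or the type is $A$, then $v=1$.
\item[(b)] If $s_0^{\eps q}\ne s_0$, so that $s_0^{\eps q}=s_0z^{m/2}$, then $v=w^{m/2}$.
\item[(c)] If $s_0^{\eps q}=s_0$, $m=4$ and the type is $D$, then $v=w_1^2w_2$.
\item[(d)] In type $E_6$, $v=w_1w_2^{-1}$.
\end{enumerate}
Twist $\bT^*$ by $v$, so that $F$ now acts on it as $t\mapsto v(t^{\eps q})$. Then $F(s_0)s_0^{-1}\in Z(\bK)^\circ$. This element is trivial in (a) and (b). In (c) it is $z_1^2z_2$, the value at $-1$ of the coroot $e_1+e_2$, where $e_1-e_2$ is the root of the second factor. In (d) it is $z_1z_2^{-1}$, which is central in the third subgroup $\SL_3$ of $E_6$ commuting with $[\bK,\bK]$.

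By Lang's theorem there are $F$-fixed elements $s\in s_0Z(\bK)^\circ$. For almost all of them, any element of $W$ carrying $s$ into $sZ(\bG^*)$ lies in the Weyl group of $\bK$. Fix such an $s$. It is regular, $A_s=\langle z\rangle$, and the primes dividing its order divide $q-\eps$. Let $\chi$ be the unique character in $\cE(G,s)$. If $m=2$, then $\chi|_S$ has two constituents, and $f_\chi$ is an eigenvector. From now on let $m\ge3$.

\smallskip\noindent\emph{Step 2: the Gelfand--Graev algebra.} Choose a large prime power $\ell^a$. In case (a) let it divide $q-\eps$. In cases (b) and (c), where $4\mid q-\eps$, let it be odd and divide $q+\eps$. In case (d) let it divide $q^2+\eps q+1$, with $\ell\ne3$. Then $\ell\neq p$ is a good prime, and in (b)--(d) it divides neither $|Z|$ nor the order of $s$.

Let $\cO$ be a sufficiently big $\ell$-adic ring, with residue field $k$. Let $e_U\in\cO S$ be the idempotent of a regular character of a Sylow $p$-subgroup, and put $R=e_U\cO Ge_U$. An element $f\in R$ acts on the Gelfand--Graev constituent in $\cE(G,t)$ by a scalar $f(t)$. The main theorem of \cite{LiSh23} says that, as $\ell$ is good, this identifies $R$ with the $\cO$-span of the $p$-modular Brauer characters of $G^*$. Thus $R$ is a quotient of $\cO[X^*]^W$, where $X^*$ is the character group of $\bT^*$. It is graded by the submodules $R_h=e_U\cO[Sh]e_U$ for $h\in G/S$, whose elements satisfy $f(t\eta)=\hat\eta(h)f(t)$ for $\eta\in Z$.

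Given a primitive $m$th root of unity $\omega$, define $\deg h\in\ZZ/m$ by $\hat z(h)=\omega^{\deg h}$. Let $N=2|Z|+1$, and grade $B=k[y_1,y_2]/(y_1,y_2)^N$ by $\ZZ/m$, with $y_1$ and $y_2$ in degrees $1$ and $-1$. We claim that for some $\omega$ there is an algebra homomorphism $\iota:R\to B$, lifting evaluation at $s$, such that
\begin{equation}\label{Iota}
\iota(R_h)\subset B_{\deg h},\qquad y_1^i,\ y_2^j\in\iota(R_h)\ \text{ for some }i,j\le|Z|.
\end{equation}
Let $T_\ell$ be the Sylow $\ell$-subgroup of $\bT^{*F}$, and let $Y=\Irr(T_\ell)$. Sending $f$ to the function $t\mapsto f(s_{\ell'}t)$ on $T_\ell$ defines a homomorphism $R\to\cO Y\to kY$.

In case (a), $\cO[X^*]^W=\cO[x_1,\dots,x_{n-1}]$, where $x_i$ is the $i$th exterior power. Let $\mathfrak m$ and $\mathfrak n$ be the maximal ideals of $k[x_1,\dots,x_{n-1}]$ and $k[X^*]$ defined by $s$. Since $T_\ell$ contains all $\ell^a$-torsion points, $kY$ maps onto $k[X^*]/\mathfrak n^{\ell^a}$. The ring $k[X^*]$ is free of rank $|W|$ over its invariants. So, as $\ell^a\ge N|W|$, the map to $k[x_1,\dots,x_{n-1}]/\mathfrak m^N$ factors through $R$. We have $x_i(s)=0$ whenever $m\nmid i$. Then \eqref{Iota} holds for the map sending $x_1$ to $y_1$, $x_{n-1}$ to $y_2$, and each other $x_i$ to the residue of $x_i(s)$.

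In the other cases, $F\equiv1\pmod{\ell^a}$ on two eigenlines of $w$ in $X^*\otimes\cO$, whose eigenvalues are mutually inverse primitive $m$th roots of unity. In (b) and (c) both lie in the first factor, and $v=-1$ and $\eps q\equiv-1$ on them. In (d) the number $\eps q$ is a primitive cube root of unity modulo $\ell^a$, and there is one such line in each factor. As $\ell\nmid m$ and $\ell^a\ge N$, we obtain a surjection $kY\to B$ under which the eigenspaces of $w$ give the grading. Since $w(s)=sz$, the composite $\iota$ maps $R_h$ into $B_{\deg h}$ for a suitable $\omega$.

This map is onto $B_{\deg h}$. Indeed, the stabilizer in $W\times Z$ of the reduction of $s$ is generated by $(w,z^{-1})$, which has order prime to $\ell$. By the Chinese remainder theorem, a given element of $B_{\deg h}$ comes from a function in $k[X^*]$ which vanishes to order $N$ at the other points of the orbit of $s$. Summing over $W\times Z$ against the character defined by $h$ gives the required invariant. This proves \eqref{Iota}.

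\smallskip\noindent\emph{Step 3: the modules $R_h$.} Let $e_0$ be the primitive idempotent of $R_1$ with $e_0(s)=1$, so that $\iota(e_0)=1$. We show that an isomorphism $\varphi:e_0R_h\to e_0R_{h'}$ of $R_1$-modules can exist only if $\deg h=\deg h'$.

For $b,c\in e_0R_h$ we have $b^{|Z|},b^{|Z|-1}c\in R_1$. So $b^{|Z|-1}$ annihilates $\varphi(b)c-\varphi(c)b$, and similarly so does $c^{|Z|-1}$. As $R$ is a ring of functions,
\begin{equation}\label{Cross}
\varphi(b)c=\varphi(c)b.
\end{equation}
Take $\iota(b)=y_1^i$ and $\iota(c)=y_2^j$ as in \eqref{Iota}. Then every monomial of total degree at most $|Z|$ in $\iota\varphi(b)$ is divisible by $y_1^i$. If $\deg h\ne\deg h'$, then $y_1^i$ itself does not occur, so $\iota\varphi(b)$ vanishes to order greater than $i$. Let $o(h)\le|Z|$ be the least order of vanishing of an element of $\iota(R_h)$. Applying \eqref{Cross} to this $b$ and all $c$ gives $o(h')>o(h)$. By symmetry also $o(h)>o(h')$, a contradiction.

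Finally, let $\Gamma_h=\cO[Sh]e_Ue_0$. These are projective $\cO S$-modules, and $\mathrm{Hom}(\Gamma_h,\Gamma_{h'})=e_0R_{h^{-1}h'}$. In particular they are indecomposable. Their direct sum has a $G$-invariant character, which $\alpha$ fixes by Proposition \ref{Orbit}. By the Krull--Schmidt theorem, $\Gamma_h^\alpha\cong\Gamma_{\sigma(h)}$ for some function $\sigma$. The resulting isomorphisms
\[ e_0R_{h^{-1}h'}\cong e_0R_{\sigma(h)^{-1}\sigma(h')} \]
are $R_1$-linear, because $R_1$ acts on each irreducible constituent by a scalar depending only on its $G$-orbit. So $\deg\sigma(h)-\deg h$ is constant. Each $\Gamma_h$ is the $h$-translate of $\Gamma_1$, and contains exactly one constituent of $\chi|_S$. Hence $f_\chi$ is an eigenvector for $\alpha$.
\end{proof}

\section{Lusztig Induction of Stable Characters}\label{Split}

We now assume that $\alpha$ satisfies Propositions \ref{Orbit} and \ref{RegUni}.

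\subsection{Colors}

Let $V$ be the space of class functions $f$ on $S$ with $f^h=\hat z(h)^{-1}f$ for all $h\in G$. It has two orthogonal bases. One consists of the $f_\chi$, with one $z$-stable $\chi$ from each $Z$-orbit. The other consists of functions supported on single $G$-classes. Let $V^0$ be the space of $\alpha$-fixed functions in $V$, and let $V^1$ be its orthogonal complement.

By Proposition \ref{Orbit}, $\alpha$ commutes with projection onto a $G$-orbit of characters, and with restriction to a $G$-class. So each vector of either basis lies in $V^0$ or in $V^1$. We say that the corresponding character or class has \emph{color} $0$ or $1$. Functions in $V^0$ and $V^1$ have disjoint supports, and $u^G$ has color $0$.

Let $\bL$ and $\bL^*$ be dual $F$-stable Levi subgroups, and let $\psi\in\cE(L,s)$ be $z$-stable. Let $\Theta=(Z(\bL^*)^\circ)^F$, identified with the character group of $(\bL/[\bL,\bL])^F$. For $\theta\in\Theta$ put
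\[ F_\theta=R_\bL(f_\psi\theta)\in V. \]
For almost all $\theta$, any element of $W$ carrying $s\theta$ into $s\theta Z(\bG^*)$ lies in the Weyl group $W_\bL$. Apply \cite[Theorem 13.25]{DiMi91} to $\bG$ and to $\tilde\bG$. It shows that for these $\theta$ the character $\chi_\theta=\pm R_\bL(\psi\theta)$ is irreducible, and that $F_\theta$ is a nonzero multiple of $f_{\chi_\theta}$. The centralizer attached to $\chi_\theta$ is $C_{\bG^*}(s\theta)=C_{\bL^*}(s)$.

\begin{lemma}\label{Link}
All the functions $F_\theta$ lie in the same space $V^i$, and we call $i$ the color of $(\bL,\psi)$. If $\chi\in\Irr(G)$ is $z$-stable and $\langle\chi^+,R_\bL\psi\rangle$ is prime to $r$, then $\chi$ has color $i$.
\end{lemma}
\begin{proof}
Let $x\in S$ have semisimple part $t$. The character formula \cite[Proposition 12.2]{DiMi91} gives $F_\theta(x)=\sum_{t'}c_{t'}\theta(t')$. Here $t'$ runs over the images in $\bL/[\bL,\bL]$ of the conjugates of $t$ lying in $L$, so the number of terms is bounded. The coefficients do not depend on $\theta$.

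Choose $x\in L_0$ with $f_\psi(x)\ne0$. This condition is preserved when $x$ is multiplied by an element of $Z(\bL)^\circ\cap S$. If $w\in W\setminus W_\bL$, then $c\mapsto w(c)c^{-1}$ is a nontrivial homomorphism from $Z(\bL)^\circ$ to $\bL/[\bL,\bL]$. To see this, note that a cocharacter of $Z(\bL)^\circ$ which is the orthogonal projection of its image under $w$ must be fixed by $w$. We may thus assume that $w(t)t^{-1}$ has large order in $\bL/[\bL,\bL]$ for all these $w$. Then $C_\bG(t)\subset\bL$, and the coefficient of $\theta(t)$ in $F_\theta(x)$ is $f_\psi(x)$. By Lemma \ref{Sums}(b), $F_\theta(x)\ne0$ for almost all $\theta$.

So almost all $\chi_\theta$ have the color $i$ of $x$. If $x'$ has the other color, then $F_\theta(x')=0$ for almost all $\theta$, and hence for all $\theta$ by Lemma \ref{Sums}(a). This proves the first statement. For a constituent $\chi_0$ of $\chi|_S$ we have
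\[ \langle F_1,\chi_0\rangle\equiv\langle (R_\bL\psi)|_S,\chi_0\rangle=\langle R_\bL\psi,\chi^+\rangle\pmod{\mathfrak r}. \]
If this is nonzero, then $F_1$ is not orthogonal to $f_\chi$, and the second statement follows.
\end{proof}

\subsection{Multiplicities prime to $r$}

Let $\chi=\chi_{s,\lambda}$ be $z$-stable. Choose an $F$-stable maximal torus in an $F$-stable Borel subgroup of $\bC$, and $g\in G^*$ normalizing both, with $gsg^{-1}=sz$. Then $g$ and $F$ commute and permute the set $\Delta$ of simple roots of $\bC$, and $g$ fixes $\lambda$. Call $\chi$ \emph{critical} if $\bC$ has just one simple factor, of type $A_{j-1}$ with $j\ge3$, on whose diagram $g$ acts nontrivially, and $\lambda$ is labeled by a $2$-core.

\begin{proposition}\label{Detect}
Suppose that $\bC$ is not a torus and that $\chi$ is not critical. Then there are an $F$-stable Levi subgroup $\bL^*\ni s$ not containing $\bC$, and a $z$-stable $\psi\in\cE(L,s)$, such that $\langle\chi^+,R_\bL\psi\rangle$ is prime to $r$.
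\end{proposition}
\begin{proof}
Let $I\subsetneq\Delta$ be $g$-stable. Let $w$ be an element of the Weyl group of $\bC$ which commutes with $g$, such that $wF$ normalizes $W_I$. Let $\bM_I$ be the standard Levi subgroup of $\bC$, and let $\bZ_0$ be the identity component of the fixed points of $g$ on $Z(\bM_I)\cap[\bC,\bC]$. This torus is $wF$-stable. Its centralizer in $\bC$ is $\bM_I$, since it contains a multiple of the sum of the fundamental coweights outside $I$.

Twisting $C_{\bG^*}(\bZ_0)$ by $w$ gives an $F$-stable Levi subgroup $\bL^*$ in which $s$ and $sz$ are conjugate, and $\bM=\bC\cap\bL^*$ is the twist of $\bM_I$. The group $\langle g\rangle$ permutes the unipotent characters of $\bM^F$ in orbits of $r$-power length. By (J1) and (J3), it therefore suffices to find $(I,w)$ and a $g$-stable virtual unipotent character $\mu$ of $\bM^F$ with $\langle\lambda^+,R_\bM\mu\rangle$ prime to $r$.

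We work on one $\langle g,F\rangle$-orbit $\Omega$ of simple factors. That is, $I$ will contain the other factors, and on them $w$ will be trivial and $\mu$ will agree with $\lambda$. If $\lambda^\eta$ occurs in $R_\bM\mu$ with $\eta\in A_s$, then it agrees with $\lambda$ off $\Omega$. We claim that $\lambda^\eta=\lambda$, unless $\lambda$ is labeled on $\Omega$ by a degenerate symbol. This is clear if $|Z|$ is prime. Otherwise $\bG$ is classical, and the partition or symbol labeling $\lambda$ is a function on the set of orbits, which $\eta$ permutes. A permutation cannot change a function at exactly one point, so the claim follows. Apart from degenerate symbols, we may thus replace $\lambda^+$ by $\lambda$.

Let $\bC_1\in\Omega$. By (J4) one of the five cases below holds. In Cases 2 and 3 we have $r=2$, the factor $\bC_1$ is $F$-stable, and $\Omega$ consists of $\bC_1$ alone or of two factors interchanged by $g$. Indeed, in the classical types these factors belong to the eigenvalues $\pm1$ of $s$ on the natural module, or in Case 2 possibly to the pair $\pm\sqrt{-1}$. In type $E_7$ there is at most one such factor. When $\Omega$ has two factors, we make a choice on $\bC_1$ which is invariant under $g^2$ and transport it by $g$, and this squares the multiplicity.

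\smallskip\noindent\emph{Case 1: $\bC_1$ has type $A_{j-1}$, and its stabilizer in $\langle g\rangle$ acts trivially on its diagram.} Let $\nu$ be the partition labeling $\lambda$ on $\bC_1$, and let $\rho^\nu$ be the corresponding character of $\mathfrak S_j$. Let $F^c$ be the least power of $F$ stabilizing the $g$-orbit of $\bC_1$, say $F^c\bC_1=g^i\bC_1$. Let $b$ be the order of $g^i$ on this orbit, which is a power of $r$.

Let $I$ be empty on $\Omega$, and let $w$ be the product of the $g$-translates of an element of $\mathfrak S_j$. We can choose $w$ so that $g^{-i}(wF)^c$ acts on the roots of $\bC_1$ as $\pm q^c\sigma$, for any given $\sigma\in\mathfrak S_j$. Then $(wF)^{cb}$ acts as $\pm q^{cb}\sigma^b$. The multiplicity of $\lambda$ is therefore, up to sign, a power of $\rho^\nu(\sigma^b)$, and $\rho^\nu(\sigma^b)\equiv\rho^\nu(\sigma)\pmod r$. If the cycle lengths of $\sigma$ are the diagonal hook lengths of $\nu$, then $\rho^\nu(\sigma)=\pm1$.

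\smallskip\noindent\emph{Case 2: $\bC_1$ has type $A_{j-1}$, and its stabilizer reverses its diagram.} Remove the two end nodes, and let $w$ be $1$ or the transposition $(1\ j)$. For one of these choices, the multiplicities are given up to sign by the Murnaghan--Nakayama rule for removing a $2$-hook. So we obtain multiplicity $\pm1$, unless $\nu$ is a $2$-core.

There is no $2$-core of size $4$, so the factors $D_3=A_3$ are covered. At most one other factor falls under this case. Since $\chi$ is not critical, if $\nu$ is a $2$-core we may therefore pass to a different orbit $\Omega$.

\smallskip\noindent\emph{Case 3: $\bC_1$ has type $B_j$, $C_j$ or $D_j$, is not of type $A$, and $r=2$.} Suppose first that the symbol of $\lambda$ is nondegenerate. Remove the first node. Let $w$ be $1$, or the sign change in the first coordinate (in the first and last coordinates for type $D$). By Asai's formula \cite[\S4.6]{GeMa20}, the multiplicities are given by removing a $1$-hook or a $1$-cohook, respectively.

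A cuspidal symbol has a $1$-cohook, and its removal leaves a nondegenerate symbol. Any other symbol has a $1$-hook, which can be chosen to leave a nondegenerate symbol. The latter assertion needs comment only in defect zero, where the symbol is a pair of distinct partitions of total size at least four. We remove a box from a smallest nonempty one. In all cases the multiplicity is $\pm1$, and $\mu$ is fixed by the graph automorphism.

If the symbol is degenerate, then $\Omega$ consists of two split factors of type $D_j$, and $\lambda^+=\lambda+\lambda^\eta$, where $\eta$ acts by the graph automorphism on both. Let $I$ have type $A_{j-1}$ on $\bC_1$, and let $w=1$. Consider the two characters of $W(D_j)$ attached to a pair $(\kappa,\kappa)$. Their restrictions to $\mathfrak S_j$ differ by a virtual character whose Frobenius characteristic is the plethysm $\pm s_\kappa[p_2]$, and this has coefficient $\pm1$ at the partition $2\kappa$. For the corresponding $\mu$ we get $\langle\lambda^+,R_\bM\mu\rangle=a^2+(a\pm1)^2$ for some integer $a$, which is odd.

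\smallskip\noindent\emph{Case 4: $\bG$ has type $E_6$, $r=3$, and $g$ acts on $\bC_1=D_4$ by triality.} Take $I=\emptyset$ and $w=\pm1$, so that the multiplicities are the values of the degree polynomial at $\pm1$. In split $D_4$, the seven stable principal series characters have values $1,4,8,6,2,4,1$ at $1$. The character with value $6$ and the cuspidal character have values $-2$ and $-8$ at $-1$. In ${}^3D_4$, the six principal series characters have value $1$ or $2$ at $1$, and the two cuspidal characters have value $\pm2$ at $-1$. So some multiplicity is always prime to $3$.

\smallskip\noindent\emph{Case 5: $\bG$ has type $E_7$, $r=2$, and $g$ acts on $\bC_1=E_6$ by the graph automorphism.} If $D$ denotes Alvis--Curtis duality, then
\[ \langle D\lambda,\lambda\rangle=\sum_I\pm\|{}^*\!R_{\bM_I}\lambda\|^2, \]
summed over the $F$-stable subsets $I\subset\Delta$. The subsets which are not $g$-stable occur in pairs. If no pair $(I,1)$ yields an odd multiplicity, then each proper $g$-stable subset contributes an even number. In that case $D\lambda=\pm\lambda$, so $\lambda$ lies in the family with eight elements, the only self-dual one.

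Suppose that $\bC_1$ is split. Choose a Coxeter element $c$ with $c^6=w_0$, so that $c$ commutes with $g$. From the degrees, the characters $\phi_{20,10}$, $(D_4,r)$ and $E_6[\theta^{\pm1}]$ have multiplicity $\pm1$ for $(\emptyset,c)$. The characters $\phi_{80,7}$ and $\phi_{60,8}$ have multiplicities $\pm3$ and $\pm1$ for $(\emptyset,c^2)$.

There remain $\phi_{10,9}$ and $\phi_{90,8}$, which are invariant under the sign character. If the restriction of one of them to $W(A_5)=\mathfrak S_6$ had only even multiplicities, then half of it would be a sign-invariant character of odd degree. This is impossible, since the only self-conjugate partition of $6$ gives degree $16$. So $(A_5,1)$ yields an odd multiplicity. For ${}^2E_6$ we replace $w$ by $w_0w$ in these three pairs. The multiplicities are then unchanged up to sign, by Ennola duality \cite[Theorem 3.3]{BMM93}.
\end{proof}

\section{Main Results}\label{MainResults}

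We can now combine the results of the last three sections. What remains is to deal with the critical characters.

\begin{theorem}\label{Main}
For every $n$ there is a constant $q_0(n)$ with the following property. Let $S$ be a finite simple group of Lie type of rank at most $n$ over $\FF_q$, with $q\ge q_0(n)$. Then every normalized automorphism of $\ZZ S$ is an automorphism of $S$ followed by conjugation by a unit of $\QQ S$.
\end{theorem}
\begin{proof}
There are finitely many root systems to consider, and by \cite{Bl99} we may assume the hypotheses of Section \ref{Prelims}. Normalize $\alpha$ as in Propositions \ref{Generic} and \ref{RegUni}. We show that, for each $z$ of prime power order, every $z$-stable character has color $0$.

This is enough. If $\chi_0$ lies under $\chi$, then $\chi_0^\alpha=\chi_0^h$ for some $h\in G$ by Proposition \ref{Orbit}. Color $0$ gives $\hat z(h)=1$ for all $z\in A(\chi)$ of prime power order, and so $\chi_0^h=\chi_0$. Thus $\alpha$ fixes the center of $\QQ S$, and it is inner on $\QQ S$ by the Skolem--Noether theorem.

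Let $\chi=\chi_{s,\lambda}$ be $z$-stable. We use induction on the semisimple rank of $\bC$. If $\bC$ is a torus, then $\chi$ has color $0$ by \eqref{Nonzero}. Suppose next that $\bC$ is not a torus and that $\chi$ is not critical. By Proposition \ref{Detect} and Lemma \ref{Link}, $\chi$ has the color of a character $\chi_\theta$ whose centralizer is a proper Levi subgroup of $\bC$. This color is $0$ by induction.

Now let $\chi$ be critical, and let $\bC_1$ be the simple factor of $\bC$, of type $A_{j-1}$. Put $\eps=1$ if $\bC_1$ is split, and $\eps=-1$ otherwise. The label $\nu$ of $\lambda$ is a staircase partition. Its largest hook length $e\ge3$ is odd and occurs once. Let $d=e$ if $\eps=1$ and $d=2e$ otherwise, and let $\ell$ be a large prime dividing $\Phi_d(q)$. Then $\eps q$ has order $e$ modulo $\ell$.

Assume first that $\Phi_d$ does not divide the order polynomial of $Z(\bC)^\circ$, so that $s$ is an $\ell'$-element. Let $\nu'\ne\nu$ be a partition of $j$ with the same $e$-core, and put $\chi'=\chi_{s,\nu'}$. This character is $z$-stable. It is not critical, as $\nu$ is the only $2$-core of its size, and so it has color $0$.

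Both $\chi$ and $\chi'$ are uniform, and both partitions have $e$-weight one. By the Murnaghan--Nakayama rule, one of $\chi\pm\chi'$ is a combination of Deligne--Lusztig characters for tori of order prime to $\ell$. It vanishes on $\ell$-singular elements. Also $|G|_\ell/\chi(1)_\ell=\Phi_d(q)_\ell>1$, so $\chi$ and $\chi'$ lie in the same block.

The defect groups of this block are abelian, so they have order $\Phi_d(q)_\ell$ by \cite{KeMa13}. Let $\bT$ be dual to the maximal torus of $\bC$ of cycle type $(e,1^{j-e})$. The Sylow $\ell$-subgroup of $\bT^F$ is cyclic of order $\Phi_d(q)_\ell$, and almost all elements of $\bT^F$ are regular and have $\ell$-part generating it. The Lusztig restriction of $\chi$ to $\bT$ is nonzero, so by Lemma \ref{Sums}(a) $\chi$ is nonzero at one of these elements. By Brauer's second main theorem, the defect groups are cyclic. Lemma \ref{Tree} now shows that $\chi$ has color $0$.

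It remains to reduce to this assumption. It holds automatically in type $E_7$, where $j=6$ and $Z(\bC)^\circ$ has rank two. So let $\bG^*$ be $\mathrm{Sp}_{2n}$ or $\mathrm{Spin}_{2n}$, with $\bC_1$ belonging to the eigenvalues $\pm\sqrt{-1}$. On the maximal torus of $\bC$ chosen in Section \ref{Split}, write $F=q\phi_2\phi'$. Here $\phi_2$ and $\phi'$ commute, $\phi_2$ has $2$-power order, and $\phi'$ has odd order. Then $\phi'\in W$ commutes with $g$ and fixes the roots of $\bC_1$.

Let $\bZ_1$ be the identity component of the fixed points of $g$ on $Z(\bC)$, and let $\bZ_2$ be that of the fixed points of $\phi'$ on $\bZ_1$. The Levi subgroup $\bL^*=C_{\bG^*}(\bZ_1)$ contains $\bC$ and $g$. So $\chi=\pm R_\bL\psi$ with $\psi$ a $z$-stable character, and $\chi$ has the color of $(\bL,\psi)$.

The odd part of $s$ is a $g$-fixed element of $Z(\bC)$. The component group of these fixed points is a $2$-group, so the odd part lies in $\bZ_1$. The $2$-part $s_2$ of $s$ is fixed by $\phi'$, because $\phi_2\phi'$ normalizes the cyclic $2$-group $\langle s_2\rangle$. For $\theta\in\bZ_2^F$, the element $s'=s_2\theta$ thus lies in $s\bZ_1^F$ and is fixed by $\phi'$.

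Since $g$ acts as a signed permutation, the nontrivial weights of $\bZ_1$ on the natural module are $\pm t_1,\dots,\pm t_b$, with the $t_i$ linearly independent. The element $\phi'$ permutes them and has odd order, so each $t_i$ remains nontrivial on $\bZ_2$. Hence we can choose $\theta$ so that $s'$ has the same eigenspaces for $\pm\sqrt{-1}$ as $s$. Then $\bC_1$ is a simple factor of $\bC'=C_{\bG^*}(s')$, and $\phi'$ lies in the Weyl group of $\bC'$.

Twist $\bL^*$ by $\phi'^{-1}$, using an element of $\bC'$, to obtain an $F$-stable Levi subgroup $\bL_1^*\ni s'$. The groups $\bC'\cap\bL^*=\bC$ and $\bC''=\bC'\cap\bL_1^*$ are both products of $\bC_1$ with a maximal torus of $\bC'$, and $F$ acts on that of $\bC''$ as $q\phi_2$. Let $\psi'\in\cE(L,s')$ and $\psi_1\in\cE(L_1,s')$ be the characters labeled by $\nu$. They are $z$-stable, and $(\bL,\psi')$ has the color of $(\bL,\psi)$ since $s'\in s\bZ_1^F$.

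The unipotent character $\nu\otimes1$ of $\bC'^F$ is fixed by $A_{s'}$, and the trivial character has multiplicity one in every unipotent Deligne--Lusztig character. By (J3), $\chi_{s',\nu\otimes1}^+$ therefore has inner product $\pm1$ with both $R_\bL\psi'$ and $R_{\bL_1}\psi_1$. By Lemma \ref{Link}, $\chi$ has the color of $(\bL_1,\psi_1)$, which is the color of a critical character with centralizer $\bC''$. The order polynomial of $Z(\bC'')^\circ$ involves only factors $\Phi_{2^i}$, so the assumption holds for this character. This completes the induction.
\end{proof}

The following is the form in which the problem is usually posed.

\begin{corollary}\label{CorZC}
Let $S$ be a finite simple group of Lie type of rank at most $n$ over $\FF_q$, with $q\ge q_0(n)$. Then every group basis of $\ZZ S$ is conjugate to $S$ in $\QQ S$.
\end{corollary}
\begin{proof}
A group basis is isomorphic to $S$ by \cite{KLST90}. It is therefore the image of $S$ under a normalized automorphism of $\ZZ S$, and Theorem \ref{Main} applies.
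\end{proof}

Since the exceptional types have rank at most eight, we also obtain the following.

\begin{corollary}\label{CorExc}
The second Zassenhaus conjecture holds for all but finitely many finite simple groups of exceptional Lie type.
\end{corollary}

\noindent{\bf Remark.} We have not made $q_0(n)$ explicit. The size of $q$ is used in an essential way in Proposition \ref{Generic}, in Step 2 of Proposition \ref{RegUni}, and in Lemma \ref{Link}. Our argument says nothing about the remaining small fields, and in particular nothing about classical groups of unbounded rank over a fixed field.

\end{document}
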